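\documentclass[11pt]{article}

\usepackage[a4paper,top=3.0cm,bottom=2.5cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{{\rm d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{{\rm T}}
\newcommand{\Xr}{X^{\rm ref}}

\begin{document}

\title{A short proof of long-time accuracy for the ensemble Kalman-Bucy filter
under full observations with small noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
De Wiljes, Reich and Stannat proved that the ensemble Kalman-Bucy filter tracks a fully
observed diffusion with a mean squared error of order $\varepsilon^{1/2}$ for large times,
where $\varepsilon$ is the variance of the measurement noise. We give a short proof of this
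theorem, in which the analysis of the eigenvalues of the ensemble covariance is replaced by
one scalar Riccati inequality. The proof applies to every initial ensemble with invertible
covariance and finite second moments, and its constants are explicit and independent of the
ensemble size. We also obtain a pathwise error bound and the leading term of the error.
\end{abstract}

\noindent {\bf AMS(MOS) subject classifications.} 93E11, 60G35, 65C05, 62M20

%
\section{Introduction}
%

We study the problem of estimating a signal $\Xr_t\in\mathbb{R}^{N_x}$, governed by
\begin{equation}\label{signal}
\dd \Xr_t = f(\Xr_t)\,\dd t + \sqrt2\, C\,\dd W_t ,
\end{equation}
from measurements of all its components,
\begin{equation}\label{obs}
\dd Y_t = \Xr_t\,\dd t + \varepsilon^{1/2}\,\dd B_t .
\end{equation}
The drift $f$ is globally Lipschitz continuous with constant $L$, the diffusion tensor
$D=CC^\T$ is constant and positive definite, and $W_t$, $B_t$ are independent standard
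Brownian motions. The variance $\varepsilon>0$ is small.

Ensemble Kalman filters \cite{Evensen} estimate the signal by the mean of $M$ interacting
particles. A continuous-time version, the ensemble Kalman-Bucy filter (EnKBF) of
Bergemann and Reich \cite{BR12}, reads in the present setting
\begin{equation}\label{EnKBF}
\dd X_t^i = f(X_t^i)\,\dd t + D P_t^{-1}(X_t^i-\bar x_t)\,\dd t
-\frac1{2\varepsilon}P_t\left(X_t^i\,\dd t+\bar x_t\,\dd t-2\,\dd Y_t\right),
\qquad i=1,\dots,M,
\end{equation}
where
\begin{equation}
\bar x_t=\frac1M\sum_{i=1}^M X_t^i,\qquad
P_t=\frac1{M-1}\sum_{i=1}^M (X_t^i-\bar x_t)(X_t^i-\bar x_t)^\T .
\end{equation}
Throughout, the initial states $\Xr_0,X_0^1,\dots,X_0^M$ are independent of $(W,B)$, and
$P_0$ is almost surely invertible, so that $M>N_x$.

The main theorem of de Wiljes, Reich and Stannat \cite[Theorem 3.4]{dWRS} concerns the
estimation error $e_t=\Xr_t-\bar x_t$. It states that
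\begin{equation}\label{goal}
\limsup_{t\to\infty}\E\left[\|e_t\|^2\right]={\cal O}(\varepsilon^{1/2})
\end{equation}
if $\varepsilon$ is small and the eigenvalues of $P_0$ lie between two suitable multiples of
$\varepsilon^{1/2}$. Their proof diagonalizes $P_t$, invokes results on the differentiability
of eigenvalues, bounds the largest eigenvalue, and inserts this bound into a second
differential inequality for the smallest one. The resulting constants grow with $M$.
De Wiljes and Tong \cite{dWT} later obtained bounds independent of $M$, valid after a short
initial period, together with exponential moments and a logarithmic pathwise estimate. They
treat a modified filter, in which $P_t$ is localized and only its diagonal is inverted, and
they bound the diagonal entries of $P_t$ first from above and then from below. Accuracy under
covariance inflation, measured by the distance of the particles from the signal, was
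established earlier by Kelly, Law and Stuart \cite{KLS}.

In this paper we derive \eqref{goal} from two computations. First, with $S_t$ a rescaling of
$P_t$, the single number $\tr(S_t+S_t^{-1})$ satisfies a closed Riccati inequality. This
yields at once the upper bound, the lower bound and the invertibility of $P_t$. Second, in the
equation for $\|e_t\|^2+\tr P_t$ the terms quadratic in $P_t$ cancel, which leaves a linear
inequality. Controlling a covariance together with its inverse is not a new idea. Bishop and
Del Moral \cite{BDM} use $\|P\|+\|P^{-1}\|$ as a Lyapunov function for the Riccati diffusions
of linear ensemble filters, and Ertel and Stannat \cite{ES} estimate the inverse covariance
to prove well-posedness under correlated noise. What we add is that the trace version closes
for a nonlinear drift: the contribution of $f$ is only quadratic in this function, and so it
is absorbed when $\varepsilon$ is small.

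As in \cite{dWRS}, we start from the equations for the mean and the covariance. Let
$\bar f_t=\frac1M\sum_i f(X^i_t)$ and $z_t^i=X_t^i-\bar x_t$. Averaging \eqref{EnKBF} gives
\begin{equation}\label{mean}
\dd\bar x_t=\bar f_t\,\dd t-\frac1\varepsilon P_t(\bar x_t\,\dd t-\dd Y_t),\qquad
\frac{\dd z_t^i}{\dd t}=f(X_t^i)-\bar f_t+DP_t^{-1}z_t^i-\frac1{2\varepsilon}P_tz_t^i ,
\end{equation}
and hence, because $\sum_i z_t^i=0$,
\begin{equation}\label{cov}
\frac{\dd P_t}{\dd t}=F_t+F_t^\T+2D-\frac1\varepsilon P_t^2,\qquad
F_t:=\frac1{M-1}\sum_{i=1}^M\bigl(f(X_t^i)-f(\bar x_t)\bigr)(z_t^i)^\T .
\end{equation}

Section \ref{sec-stability} contains the covariance estimate. The proof of \eqref{goal} is
completed with Theorem \ref{thm-main} in Section \ref{sec-accuracy}, and it uses nothing
beyond elementary stochastic calculus. The remaining results are complements: a pathwise
bound at the end of Section \ref{sec-accuracy}, and the leading term of the error in Section
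\ref{sec-asymptotic}. The limit $M\to\infty$, which is also studied in \cite{dWRS}, is not
considered here.

%
\section{Stability and well-posedness of the filter for fully observed processes}
\label{sec-stability}
%

Let $\mu>0$ be the smallest eigenvalue of $D$, and put
\begin{equation}\label{constants}
\theta=(2\mu\varepsilon)^{1/2},\qquad \alpha=\frac\theta\varepsilon,\qquad
\kappa=\frac{\tr D}{\mu}\ge N_x,\qquad \Lambda=4(N_x\kappa)^{1/2}\ge 4N_x .
\end{equation}
Here $\theta$ is the natural size of $P_t$, $\alpha$ is its rate of relaxation, and
$\alpha\theta=2\mu$. From now on we assume that $\varepsilon$ is so small that
\begin{equation}\label{small}
a:=\frac\alpha\Lambda=\frac{\mu}{(8N_x\,\varepsilon\tr D)^{1/2}}\ \ge\ 4L .
\end{equation}

The coefficients of \eqref{EnKBF} are locally Lipschitz continuous on the open set of
ensembles with invertible covariance. Hence there is a unique strong solution up to the time
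$\tau>0$ at which it has left every compact subset of this set. For $t<\tau$ define
\begin{equation}
S_t=P_t/\theta,\qquad \Phi_t=\tr\left(S_t+S_t^{-1}\right).
\end{equation}
This function controls $P_t$ from both sides:
\begin{equation}\label{twosided}
P_t\ge\frac{\theta}{\Phi_t}\,I,\qquad \tr P_t\le\theta\,\Phi_t .
\end{equation}
The drift enters through a single estimate. For every symmetric matrix $A$, the
Cauchy-Schwarz inequality gives
\begin{equation}\label{CS}
|\tr(AF_t)|\le\frac L{M-1}\sum_{i=1}^M\|z_t^i\|\,\|Az_t^i\|
\le L\,(\tr P_t)^{1/2}\bigl(\tr(AP_tA)\bigr)^{1/2}.
\end{equation}

\begin{lemma}\label{lem-cov} (two-sided covariance bound)
For all $t<\tau$ we have $\Phi_t\le\max\{\Phi_0,\Lambda\}$. If in addition
$t\ge t_0:=2/\alpha$, then $\Phi_t\le\Lambda$.
\end{lemma}

\begin{proof}
We omit the index $t$ and set $A=I-S^{-2}$ and $K=D/\mu\ge I$. By \eqref{cov},
\begin{equation}
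\frac{\dd\Phi}{\dd t}=\tr\left(A\,\frac{\dd S}{\dd t}\right)
=\alpha\tr\bigl(A(K-S^2)\bigr)+\frac2\theta\tr(AF).
\end{equation}
The $2N_x$ eigenvalues of $S$ and $S^{-1}$ add up to $\Phi$, so their squares add up to at
least $\Phi^2/(2N_x)$. Since $\tr(S^{-2}K)\ge\tr S^{-2}$, we get
\begin{equation}
\tr\bigl(A(K-S^2)\bigr)=\kappa+N_x-\tr S^2-\tr(S^{-2}K)\le2\kappa-\frac{\Phi^2}{2N_x}.
\end{equation}
Moreover, $ASA=S-2S^{-1}+S^{-3}\le(S+S^{-1})^3$, so $\tr(ASA)\le\Phi^3$, and \eqref{CS} gives
$|\tr(AF)|\le\theta L\Phi^2$. As $2L\le\alpha/(4N_x)$ by \eqref{small}, we arrive at
\begin{equation}\label{riccati}
\frac{\dd\Phi}{\dd t}\le\alpha\left(2\kappa-\frac{\Phi^2}{4N_x}\right).
\end{equation}
Whenever $\Phi\ge\Lambda$, the right-hand side is at most $-\alpha\Phi^2/(8N_x)<0$. This
proves the first claim. It also shows that if $\Phi_t>\Lambda$, then $\Phi>\Lambda$ on all of
$[0,t]$, and $1/\Phi$ grows there at a rate of at least $\alpha/(8N_x)$. In that case
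$t<8N_x/(\alpha\Lambda)\le t_0$.
\end{proof}

\noindent
It follows that $\tau=\infty$ almost surely. Indeed, conditionally on the initial states,
Lemma \ref{lem-cov} and \eqref{twosided} bound $P_t$, $P_t^{-1}$ and the $z_t^i$ by constants.
The equation for $\bar x_t$ in \eqref{mean} then has a bounded diffusion coefficient and a
drift of linear growth in $(\bar x_t,\Xr_t)$, so $\bar x_t$ does not explode.

\begin{remark}\label{rem-eig}
If $c_2\varepsilon^{1/2}I\le P_0\le c_1\varepsilon^{1/2}I$ with constants $c_1,c_2>0$, as
assumed in \cite{dWRS}, then $\Phi_0$ is bounded independently of $\varepsilon$ and $M$. By
\eqref{twosided}, all eigenvalues of $P_t$ then stay between two multiples of
$\varepsilon^{1/2}$ for all $t\ge0$. Thus Lemma \ref{lem-cov} takes the place of both
Lemmas 3.1 and 3.2 of \cite{dWRS}.
\end{remark}

%
\section{Accuracy of the filter for finite ensembles and small measurement noise}
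\label{sec-accuracy}
%

By \eqref{signal}, \eqref{obs} and \eqref{mean}, the estimation error satisfies
\begin{equation}\label{error}
\dd e_t=g_t\,\dd t-\frac1\varepsilon P_te_t\,\dd t+\sqrt2\,C\,\dd W_t
-\varepsilon^{-1/2}P_t\,\dd B_t,\qquad g_t:=f(\Xr_t)-\bar f_t .
\end{equation}
We estimate it together with the spread of the ensemble, by means of
\begin{equation}
U_t=\|e_t\|^2+\tr P_t\ \ge\ \frac1M\sum_{i=1}^M\|\Xr_t-X_t^i\|^2 .
\end{equation}
This inequality shows that $\|g_t\|\le LU_t^{1/2}$. Also $|\tr F_t|\le LU_t$, by \eqref{CS}
with $A=I$. The It\^o correction in $\dd\|e_t\|^2$ is $2\tr D+\varepsilon^{-1}\tr P_t^2$, and
its second term cancels against the last term in the trace of \eqref{cov}. Therefore
\begin{equation}\label{U}
\dd U_t\le\left(4LU_t+4\tr D-\frac2\varepsilon\langle e_t,P_te_t\rangle\right)\dd t
+\dd{\cal M}_t ,
\end{equation}
where $\dd{\cal M}_t=2\langle e_t,\sqrt2\,C\,\dd W_t-\varepsilon^{-1/2}P_t\,\dd B_t\rangle$
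defines a local martingale.

Set $b=8\tr D$ and recall that $4L\le a$. For $t<t_0$ we use only $P_t\ge0$, so the drift in
\eqref{U} is at most $aU_t+b$. For $t\ge t_0$, Lemma \ref{lem-cov} and \eqref{twosided} give
\begin{equation}
\frac2\varepsilon\langle e_t,P_te_t\rangle\ge2a\|e_t\|^2\ge2a(U_t-\theta\Lambda)=2aU_t-4\mu ,
\end{equation}
so the drift is at most $-aU_t+b$. To treat both periods together, let
$w_t=\exp(-2a\min\{t,t_0\})$ and $Z_t=w_tU_t$. Since $2at_0=4/\Lambda\le1$, we have
$\frac13\le w_t\le1$, and
\begin{equation}\label{Z}
\dd Z_t\le(-aZ_t+b)\,\dd t+w_t\,\dd{\cal M}_t\qquad\mbox{for all }t\ge0 .
\end{equation}
We multiply by $\exp(at)$, integrate, and take expectations along a localizing sequence of
stopping times. As $Z_t\ge0$, Fatou's lemma yields $\E[Z_t]\le\exp(-at)\,\E[U_0]+b/a$.
Because $U_t\le3Z_t$, this completes the proof of our main statement.

\begin{theorem}\label{thm-main} (mean squared error)
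Let $f$ be Lipschitz continuous with constant $L$, let $D$ have smallest eigenvalue $\mu>0$,
and let $128\,N_xL^2\varepsilon\tr D\le\mu^2$, which is condition \eqref{small}. Suppose that
$P_0$ is almost surely invertible and $\E[\|e_0\|^2+\tr P_0]<\infty$. Then the EnKBF
\eqref{EnKBF} has a unique global strong solution, $P_t$ remains invertible, and for all
$t\ge0$
\begin{equation}\label{main}
\E\left[\|e_t\|^2+\tr P_t\right]\le3\exp(-at)\,\E\left[\|e_0\|^2+\tr P_0\right]
+\frac{24\tr D}{a},\qquad a=\frac{\mu}{(8N_x\,\varepsilon\tr D)^{1/2}} .
\end{equation}
In particular,
\begin{equation}
\limsup_{t\to\infty}\E\left[\|e_t\|^2\right]\le
\frac{24\,(8N_x)^{1/2}(\tr D)^{3/2}}{\mu}\;\varepsilon^{1/2}.
\end{equation}
\end{theorem}

\begin{remark}
Theorem \ref{thm-main} contains Theorem 3.4 of \cite{dWRS}. It requires no bounds on the
eigenvalues of $P_0$, and neither the constants nor the threshold for $\varepsilon$ depend on
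$M$. For instance, one may draw $M>N_x$ particles independently from any density with finite
second moments, provided that $\E[\|\Xr_0\|^2]<\infty$.
\end{remark}

\noindent
The theorem is followed in \cite{dWRS} by the pathwise estimate
$\E[\sup_{t\le T}\|e_t\|^2]={\cal O}(\varepsilon^{1/2-\eta})$ for fixed $T$ and small
$\eta>0$, under the assumptions of Remark \ref{rem-eig} and
$\E[\|e_0\|^2]={\cal O}(\varepsilon^{1/2})$. This estimate is also a consequence of
\eqref{Z}, with a logarithm in place of $\varepsilon^{-\eta}$. The logarithmic form and the
use of exponential moments go back to \cite{dWT}, where they appear for the localized filter.

\begin{proposition} (pathwise error)
In the setting of Theorem \ref{thm-main}, suppose that $\Phi_0\le\Lambda_1$ for a constant
$\Lambda_1\ge\Lambda$, and put $c=8\tr D+8\mu\Lambda_1^2$. Then for every $T>0$
\begin{equation}
\E\left[\sup_{t\le T}\|e_t\|^2\right]\le3\,\E[U_0]+\frac{3c}a\bigl(1+\log(1+8aT)\bigr).
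\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{lem-cov} we have $P_t\le\theta\Lambda_1I$ for all $t\ge0$. Hence the quadratic
variation of the martingale term in \eqref{Z} grows at the rate
$w_t^2\bigl(8\langle e_t,De_t\rangle+4\varepsilon^{-1}\|P_te_t\|^2\bigr)\le cZ_t$. By It\^o's
formula, the drift of $G_t=\exp(aZ_t/c)$ is at most
\begin{equation}
\frac ac\,G_t\left(b-\frac a2Z_t\right)\le\frac{ab}c\exp(2b/c)\le8a ,
\end{equation}
because the bracket is positive only if $Z_t<2b/a$, and $b\le c$. Thus $G_t+8a(T-t)$ is a
nonnegative local supermartingale on $[0,T]$ with initial value at most $(1+8aT)G_0$. The
maximal inequality, applied conditionally on the initial states, gives
\begin{equation}
\mathbb{P}\left[\sup_{t\le T}Z_t\ge U_0+\frac ca\bigl(\log(1+8aT)+s\bigr)\right]\le\exp(-s),
\qquad s\ge0 .
\end{equation}
It remains to integrate over $s$ and to use $\|e_t\|^2\le3Z_t$.
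\end{proof}

%
\section{Asymptotic form of the error and of the ensemble covariance}\label{sec-asymptotic}
%

We finally show that the order $\varepsilon^{1/2}$ is attained for every Lipschitz drift. Let
$P_*=(2\varepsilon D)^{1/2}$ be the stationary Kalman-Bucy covariance for $f=0$. That a
covariance of this kind governs nonlinear filtering to leading order is classical in the
small noise theory, see Picard \cite{Picard86,Picard91}. We write $\|\cdot\|_{\rm F}$ for the
Frobenius norm.

\begin{proposition}
In the setting of Theorem \ref{thm-main}, there is a constant $\tilde c=\tilde c(L,N_x,D)$
such that
\begin{equation}
\limsup_{t\to\infty}\|P_t-P_*\|_{\rm F}\le\tilde c\,\varepsilon\quad\mbox{a.s.},\qquad
\limsup_{t\to\infty}\left\|\E[e_te_t^\T]-P_*\right\|_{\rm F}\le\tilde c\,\varepsilon .
\end{equation}
In particular, the mean squared error for large times is
$\varepsilon^{1/2}\tr\bigl((2D)^{1/2}\bigr)+{\cal O}(\varepsilon)$.
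\end{proposition}

\begin{proof}
Suppose that a symmetric matrix $\Gamma_t$ solves
\begin{equation}\label{lyap}
\frac{\dd\Gamma_t}{\dd t}=-\frac1\varepsilon(A_t\Gamma_t+\Gamma_tP_*)+H_t,\qquad t\ge s,
\end{equation}
with $A_t$ symmetric positive semidefinite and $\|H_t\|_{\rm F}\le h$. Since $P_*\ge\theta I$,
we have $\frac12\frac{\dd}{\dd t}\|\Gamma_t\|_{\rm F}^2\le
-\alpha\|\Gamma_t\|_{\rm F}^2+h\|\Gamma_t\|_{\rm F}$, and so
\begin{equation}\label{decay}
\|\Gamma_t\|_{\rm F}\le\exp(-\alpha(t-s))\,\|\Gamma_s\|_{\rm F}+h/\alpha .
\end{equation}

By \eqref{cov} and $P_t^2-P_*^2=P_t\Delta_t+\Delta_tP_*$, the difference $\Delta_t=P_t-P_*$
solves \eqref{lyap} with $A_t=P_t$ and $H_t=F_t+F_t^\T$. Lemma \ref{lem-cov} gives
$\|\Delta_{t_0}\|_{\rm F}\le\theta\Lambda+\|P_*\|_{\rm F}$ and
$\|F_t\|_{\rm F}\le L\tr P_t\le L\theta\Lambda$ for $t\ge t_0$. As $\theta/\alpha=\varepsilon$,
\eqref{decay} shows that $\|\Delta_t\|_{\rm F}\le(2L\Lambda+1)\varepsilon$ after a
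deterministic time.

Next we apply It\^o's formula to $e_te_t^\T$ for $t\ge t_0$. The stochastic integrals are
martingales there, since $P_t$ and $\E[U_t]$ are bounded. By \eqref{error},
$\Gamma_t=\E[e_te_t^\T]-P_*$ solves \eqref{lyap} with $A_t=P_*$ and
\begin{equation}
H_t=\E\left[g_te_t^\T+e_tg_t^\T\right]
-\frac1\varepsilon\E\left[\Delta_te_te_t^\T+e_te_t^\T\Delta_t\right]
+\frac1\varepsilon\E\left[P_t\Delta_t+\Delta_tP_*\right].
\end{equation}
For large $t$ we know that $\Delta_t={\cal O}(\varepsilon)$ and that $P_t$, $P_*$ and
$\E[U_t]$ are ${\cal O}(\varepsilon^{1/2})$. Together with $\|g_t\|\,\|e_t\|\le LU_t$, this
makes each of the three terms ${\cal O}(\varepsilon^{1/2})$, with constants depending only on
$L$, $N_x$ and $D$. The second claim now follows from \eqref{decay}.
\end{proof}

%
\section{Conclusions}
%

The long-time accuracy of the fully observed EnKBF follows from the scalar Riccati inequality
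\eqref{riccati} and the linear inequality \eqref{Z}. The argument relies on the invertibility
of $P_0$ and on the observation of every component. It does not cover ensembles with
$M\le N_x$ or partially observed signals.

\end{document}
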